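\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{The exact rate of convergence of the Thorp shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
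Let $n=2^d$, and for a time $t$ let $h\in\{1,\dots,d\}$ be such that $d$ divides
$t+h$. We prove that for all $t\ge Cd$ the distance of the full labelled Thorp
shuffle from uniformity is, within absolute constant factors,
\[
 n^2\sqrt h\,2^{-t-h/2}\quad\text{in total variation},\qquad
 n^3\,2^{-t-h/2}\quad\text{in the uniform norm}.
\]
This determines the $\varepsilon$-mixing times up to an additive absolute
constant for every $\varepsilon\le n^{-C'}$. Earlier work determines them up to
a constant factor. We also show that for large $d$ the absolute spectral gap is
exactly $1/2$, and we identify the eigenvalues that attain it. Extrapolated to
small times, the two formulas predict thresholds at exactly $2d$ and $3d$
shuffles. We prove that neither threshold comes earlier. In particular, after
$3d-1$ shuffles some ordering is still at least $\sqrt{n/8}$ times too likely.
The asymptotic and spectral results use a recent $L^2$ mixing theorem of OpenAI
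and a classical bound on dimensions of representations. The lower bounds use
neither.
\end{abstract}

\tableofcontents

\section{Introduction and historical context}

In Thorp's shuffle \cite{Thorp}, a deck is cut exactly in half and the halves
are interleaved, with an independent fair coin deciding the order of each pair
of cards at equal depth. For $n=2^d$ cards, Morris \cite{Morris08} gave the
first mixing bound polynomial in $d$. The exponent was lowered by Montenegro and
Tetali \cite{MT}, by Morris \cite{Morris09,Morris13}, and by Jiang \cite{Jiang},
whose paper is our starting point. A series of preprints by OpenAI
\cite{OAI1,OAI8,OAI10} established the correct order $\Theta(d)$.

Those bounds give $O(d+\log(1/\varepsilon))$ shuffles for accuracy
$\varepsilon$, but they do not identify the rate of convergence. The rate
matters in the use of the shuffle as a cipher on a small domain, proposed by
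Morris, Rogaway and Stegers \cite{MRS}, where $\varepsilon$ may be far smaller
than $1/n$. For the riffle shuffle the corresponding picture is classical. The
second eigenvalue is $1/2$, total variation needs $\frac32\log_2n$ shuffles, and
separation needs $2\log_2n$ \cite{AD,BD}. We seek the analogous facts for the
Thorp shuffle.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Work & accuracy & shuffles needed\\
\midrule
Morris \cite{Morris08} & fixed & $O(d^{44})$\\
Montenegro--Tetali \cite{MT} & fixed & $O(d^{29})$\\
Morris \cite{Morris09,Morris13} & fixed & $O(d^4)$, then $O(d^3)$\\
Jiang \cite{Jiang} & fixed & $O(d^{5/3})$\\
OpenAI \cite{OAI1} & fixed & between $2d-O(1)$ and $1600d$\\
OpenAI \cite{OAI8} & any $\varepsilon$ & $O(d+\log(1/\varepsilon))$\\
This paper & any $\varepsilon$ & $\log_2(1/\varepsilon)+O(d)$\\
This paper & $\varepsilon\le n^{-C'}$ & explicit, up to an additive $O(1)$\\
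\bottomrule
\end{tabular}
\caption{Total-variation mixing of the whole deck, $n=2^d$.}
\end{table}

\subsection{Main theorems}

Let $\mu_t$ be the law of the permutation produced by $t$ shuffles, and let
$q_t=n!\,\mu_t$ be its density with respect to the uniform law $U$ on $S_n$.
With norms taken in $L^p(U)$, set
\[
 D_{\TV}(t)=\tfrac12\norm{q_t-1}_1,\quad D_2(t)=\norm{q_t-1}_2,\quad
 D_\infty(t)=\norm{q_t-1}_\infty,\quad D_{\sep}(t)=1-\min q_t .
\]
All four are nonincreasing in $t$ and independent of the initial deck. Let
$t_{\mix}(\varepsilon)$, $t_\infty(\varepsilon)$ and $t_{\sep}(\varepsilon)$ be
the first times at which $D_{\TV}$, $D_\infty$ and $D_{\sep}$ are at most
$\varepsilon$. Define $h=h(t)\in\{1,\dots,d\}$ by $d\mid t+h$, and put
\[
 \psi(t)=n^2\sqrt h\,2^{-t-h/2},\qquad \varphi(t)=n^3\,2^{-t-h/2}.
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants.

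\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $C,d_0$ such that, for $d\ge d_0$ and $t\ge Cd$,
\[
 D_{\TV}(t)\asymp D_2(t)\asymp\psi(t),\qquad D_\infty(t)\asymp\varphi(t).
\]
If $h(t)\ne1$, then also $D_{\sep}(t)\asymp\varphi(t)$.
\end{theorem}

The decay is not a pure exponential. The function $\varphi$ falls by a factor
$\sqrt2$ at most steps, and by a factor of order $\sqrt n$ at every $d$th step.

\begin{corollary}\label{cor:times}
There is an absolute constant $C'$ such that, for $d\ge d_0$ and
$\varepsilon\le n^{-C'}$,
\begin{align*}
 t_{\mix}(\varepsilon)&=\min\{t:\psi(t)\le\varepsilon\}+O(1),\\
 t_\infty(\varepsilon),\ t_{\sep}(\varepsilon)
   &=\min\{t:\varphi(t)\le\varepsilon\}+O(1).
\end{align*}
In this range $t_\infty(\varepsilon)=t_{\mix}(\varepsilon)+d+O(\log d)$. For all
$0<\varepsilon<1$, each of the three times is at most
$\log_2(1/\varepsilon)+O(d)$.
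\end{corollary}

\begin{theorem}[Top of the spectrum]\label{thm:spectrum}
For large $d$, the eigenvalues of the Thorp shuffle on $S_n$ consist of
\begin{itemize}[nosep]
\item the simple eigenvalue $1$;
\item the numbers $\omega/2$ with $\omega^d=1$ and $\omega\ne1$, each with
algebraic multiplicity $n(n-3)/2$;
\item further eigenvalues of modulus at most $2^{-3/2}+O(d^{-1}\log d)$.
\end{itemize}
\end{theorem}

Observe that $\psi(2d-1)$ and $\varphi(3d-1)$ are of order one, whereas
$\psi(2d)$ and $\varphi(3d)$ tend to zero. These times lie outside the range of
Theorem~\ref{thm:main}, but the lower bounds they suggest are true.

\begin{theorem}[Two sweeps and three sweeps]\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item As $d\to\infty$, $D_{\TV}(2d-2)\to1$ and $\liminf D_{\TV}(2d-1)\ge0.166$.
\item For every $d\ge1$, $\max q_{3d-1}\ge\sqrt{n/8}$.
\item $\liminf_{d\to\infty}D_{\sep}(3d-2)\ge1-3\sqrt6/8>0.081$.
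\end{enumerate}
\end{theorem}

Thus for large $d$ we have $t_\infty(\varepsilon)\ge3d$ for every fixed
$\varepsilon$, and $t_{\sep}(0.08)\ge3d-1$. Counting coin flips, as in
\cite{Jiang,OAI1}, gives $2d-O(1)$ for both. Every ordering already has positive
probability after $3d-4$ shuffles when $d\ge3$ \cite{LT}, so (b) and (c) are not
explained by missing orderings.

\subsection{From the physical shuffle to sweeps}

We use the binary description recalled in \cite{Jiang}. Positions are the points
of $Q_d=\{0,1\}^d$, and one shuffle sends
\[
 (x_1,\dots,x_d)\longmapsto
 \bigl(x_2,\dots,x_d,\ x_1\oplus\xi(x_2,\dots,x_d)\bigr),
\]
where the $\xi(\cdot)$ are fresh fair bits. If the rotation of coordinates is
undone, shuffle number $s$ becomes a \emph{layer}. Each edge of the cube in
direction $s\bmod d$ is then a \emph{switch}, which exchanges its two cards with
probability $1/2$. A \emph{sweep} consists of the layers $1,\dots,d$. It is
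exactly $d$ shuffles, and it sends any one card to a uniform position. After $t$
shuffles, the first bit of the physical position is coordinate $d-h(t)+1$ of the
unrotated cube.

\section{Notation and elementary facts}

Write $\sigma(x)$ for the final position of the card that starts at $x$. For a
partition $\lambda$ of $n$, let $\rho_\lambda$ be an orthogonal realization of
the corresponding irreducible representation, of dimension $f^\lambda$. Its
\emph{level} is $n-\lambda_1$. Put
\[
 M_\lambda=\sum_\sigma\mu_1(\sigma)\rho_\lambda(\sigma),\qquad
 q_t^\lambda(\sigma)=f^\lambda\tr\bigl(M_\lambda^t\rho_\lambda(\sigma)^{-1}\bigr).
\]
Then $q_t=\sum_\lambda q_t^\lambda$, the summands are orthogonal, and
$\norm{q_t^\lambda}_2^2=f^\lambda\norm{M_\lambda^t}_{\HS}^2$. The spectrum of the
shuffle consists of the spectra of the $M_\lambda$, each repeated $f^\lambda$
times. See \cite{Diaconis} for these facts and for Young's rule.

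For distinct $x,x'\in Q_d$, let $I(x,x')$ be the length of their longest common
suffix and $J(x,x')$ that of their longest common prefix. If $x$ is fixed and
$x'\ne x$ is uniform, each of these has law
\[
 \pi(i)=\frac n{n-1}2^{-i-1}\quad(0\le i<d),\qquad\text{and}\qquad
 \sum_{l\ge i}\pi(l)\le2^{-i}.
\]
Define $\eta(u)=0$ for $u<d-1$, $\eta(d-1)=1$, and $\eta(u)=-1$ for $u\ge d$.

Let $\Omega_j$ be the set of ordered $j$-tuples of distinct positions, and fix
$x,y\in\Omega_j$. If card $a$ goes from $x_a$ to $y_a$ in one sweep, then at
layer $\tau$ it uses the switch $(y_{a,<\tau},x_{a,>\tau})$. Cards $a$ and $b$
\emph{meet at layer $\tau$} if these two switches coincide. For $R\subseteq[j]$
put
\[
 p_R(x,y)=n^{|R|}\,\Prb(\text{one sweep sends $x_a$ to $y_a$ for all $a\in R$}).
\]
The next lemma is a form of the exact routing weight in \cite{Jiang}.

\begin{lemma}\label{lem:route}
\leavevmode
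\begin{enumerate}[label=(\roman*),nosep]
\item $0\le p_R\le2^{j^2}$.
\item If $a\notin R$ meets no card of $R$, then $p_{R\cup\{a\}}=p_R$.
\item $p_{\{a,b\}}=1+\eta\bigl(I(x_a,x_b)+J(y_a,y_b)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each card prescribes the bits of its $d$ switches. This gives (ii). If the
prescriptions conflict, then $p_R=0$. Otherwise $p_R=2^c$, where $c$ counts the
switches used twice. In that case two cards meeting at layer $\tau$ have
different bits $y_\tau$, so they do not meet later. This gives (i).

Two cards meet at layer $\tau$ exactly when $d-I\le\tau\le J+1$. If $I+J=d-1$,
there is one meeting, at which both their input bits and their output bits
differ. The prescriptions then agree. If $I+J\ge d$, then at $\tau=d-I$ the input
bits differ and the output bits agree, which is a conflict.
\end{proof}

\subsection{Two external inputs}

\begin{enumerate}[label=(E\arabic*)]
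\item \textbf{Mixing in $L^2$} \cite{OAI10}. There is an absolute integer $B$
such that $D_2(Bd)\to0$ as $d\to\infty$. We use only that $D_2(Bd)\le1$ for large
$d$.
\item \textbf{Dimensions} \cite{Rasala}. Fix $k$. For large $n$, if the first row
and the first column of $\lambda$ both have length less than $n-k$, then
$f^\lambda\ge n^k$.
\end{enumerate}

\section{Overview of the proof}

\paragraph{1. Two cards.}
The common suffix length of two cards is a Markov chain on $d$ states. At each
step it is either reset to zero or advanced cyclically. It can be solved
exactly, and it yields the whole contribution of levels one and two.

\paragraph{2. The size of this contribution.}
It is a signed count of pairs of cards that are close both at the start and at
the end. Its typical size is $\psi(t)$ and its largest size is $\varphi(t)$.

\paragraph{3. Three or more cards.}
Level two decays by a factor $n^{-1}$ per sweep, and we need every other level to
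decay strictly faster. At level $j$, inclusion--exclusion cancels every route in
which some card meets no other during a sweep. Each remaining route forces many
equalities between bits. The main point is that consecutive sweeps cannot force
the same equalities, since distinct cards occupy distinct positions. This gives
the factor $n^{-3/2}$ per sweep at every bounded level $j\ge3$. Input (E1)
disposes of the unbounded levels.

\paragraph{4. The thresholds.}
Colour half of the cards red according to their last bit. The $d$th layer
separates the colours into a uniformly random set and its complement. Just
before time $3d$, probabilities for the red cards can therefore be written as
sums of squares.

\section{The exact two-card term}

Fix $t\ge d$. For $0\le I,J<d$ define
\begin{equation}\label{eq:e}
 e(I,J)=\eta\bigl(((I-h)\bmod d)+J\bigr),\qquad
 \bar e(J)=\sum_I\pi(I)e(I,J),\qquad G(I,J)=e(I,J)-\bar e(J).
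\end{equation}
For $I<h$, the value $e(I,J)$ is $1$ if $I+J=h-1$, is $-1$ if $I+J\ge h$, and is
zero otherwise. In particular, for every $I$,
\begin{equation}\label{eq:support}
 e(I,J)\ne0\quad\Longrightarrow\quad I+J\ge h-1 .
\end{equation}
Summing Lemma~\ref{lem:route}(iii) over all destinations gives
\begin{equation}\label{eq:mean}
 \sum_J\pi(J)\eta(l+J)=\frac1{n-1}\qquad(0\le l<d).
\end{equation}
Hence $G$ has mean zero under $\pi$ in each variable separately.

\begin{proposition}\label{prop:two}
For $t\ge d$, $x\ne x'$ and $y\ne y'$,
\begin{equation}\label{eq:twocard}
 n^2\mu_t\{\sigma(x)=y,\ \sigma(x')=y'\}
 =\frac n{n-1}+2^{d-t}G\bigl(I(x,x'),J(y,y')\bigr).
\end{equation}
The matrices $M_\lambda^d$ vanish for $\lambda=(n-1,1)$ and $(n-2,1,1)$. For
$\lambda=(n-2,2)$, the nonzero eigenvalues of $M_\lambda$ are the numbers
$\omega/2$ with $\omega^d=1\ne\omega$, each occurring once. The function
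$S_t=q_t^{(n-2,2)}$ is given by
\begin{equation}\label{eq:S}
 S_t(\sigma)=\frac{n-3}{2n}\,2^{d-t}H(\sigma),\qquad
 H(\sigma)=\sum_{x\ne x'}G\bigl(I(x,x'),J(\sigma x,\sigma x')\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Follow the common suffix length of two cards in the physical frame. If it is
less than $d-1$, the cards use different coins, so it increases by one or drops
to zero with equal probabilities. If it equals $d-1$, the cards share a coin and
it drops to zero. Its transition matrix is therefore
\[
 Q=\tfrac12\Theta+\tfrac12\mathbf 1\delta_0,
\]
where $\Theta$ is the cyclic shift $i\mapsto i+1\bmod d$ and
$\mathbf 1\delta_0$ is the reset to zero. The law $\pi$ is stationary. The reset
annihilates signed measures of total mass zero, so
\[
 \delta_IQ^m-\pi=2^{-m}(\delta_I-\pi)\Theta^m .
\]
Take $m=t-d\equiv-h\pmod d$. Apply Lemma~\ref{lem:route}(iii) to the last $d$
shuffles, and use \eqref{eq:mean} for the stationary part. This proves
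\eqref{eq:twocard}.

The functions on $\Omega_2$ split into an antisymmetric part
$(n-1,1)\oplus(n-2,1,1)$ and a symmetric part $(n)\oplus(n-1,1)\oplus(n-2,2)$.
The kernel \eqref{eq:twocard} is symmetric in $y,y'$, so it annihilates the
antisymmetric part. This proves the two vanishing statements.

The $d$-step kernel maps every function on $\Omega_2$ to a function of $I$, and
on such functions one shuffle acts by $Q$. Thus the nonzero eigenvalues of the
two-card chain are those of $Q$. Modulo constants $Q$ equals $\Theta/2$, so they
are $1$ and the stated numbers. The latter must belong to $(n-2,2)$.

Finally, taking a trace on $\Omega_2$ gives
\[
 1+\tr\bigl(M_\lambda^t\rho_\lambda(\sigma)^{-1}\bigr)
 =\sum_{x\ne x'}\mu_t\{\tau:\tau x=\sigma x,\ \tau x'=\sigma x'\}
 =1+n^{-2}2^{d-t}H(\sigma)
\]
for $\lambda=(n-2,2)$. Multiply by $f^\lambda=n(n-3)/2$.
\end{proof}

\section{Typical and extreme values of the two-card term}

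In this section $t\ge d$ and $d$ is large. Put $v=h2^{-h}$.

\begin{proposition}\label{prop:typical}
$\norm{S_t}_1\asymp\norm{S_t}_2\asymp\psi(t)$.
\end{proposition}
\begin{proof}
Let $I,J$ be independent with law $\pi$. By \eqref{eq:support},
\[
 \E e^2=\E|e|\le\sum_{i=0}^{h-1}\Prb(I\ge i)\,\Prb(J\ge h-1-i)\le2v.
\]
Hence $\E G^2\le2v$ and $\E|G|\le4v$. For fixed $J<h$, the function $e(\cdot,J)$
equals $1$ at $I=h-1-J$ and is at most $0$ elsewhere. Since $\pi\le2/3$, its
variance is at least $\pi(h-1-J)/3$. Averaging over $J$ gives $\E G^2\ge v/6$.

Subtract the stationary kernel from \eqref{eq:twocard}. Only the component
$(n-2,2)$ remains, so
\[
 \norm{M_{(n-2,2)}^t}_{\HS}^2=(1-1/n)^2\,2^{2(d-t)}\E G^2.
\]
It follows that $\norm{S_t}_2\asymp\psi(t)$, and that $\E_UH^2\asymp n^2v$.
H\"older's inequality gives $\norm H_1\ge\norm H_2^3/\norm H_4^2$. It therefore
remains to prove
\begin{equation}\label{eq:fourth}
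 \E_UH^4\lesssim n^4v^2 .
\end{equation}

Regard $G$ as an array $G(x,x';y,y')$, equal to zero if $x=x'$ or $y=y'$. Its sum
over any one of its four indices is zero, its entries are at most $2$ in absolute
value, and $\sum G^2\lesssim n^4v$. Expand $H^4$, and group the terms according
to which of the eight starting positions coincide. There are boundedly many
patterns. A pattern with $b$ distinct cards contributes
\begin{equation}\label{eq:pattern}
 \frac1{n(n-1)\cdots(n-b+1)}\sum_{x\in\Omega_b}\sum_{y\in\Omega_b}
 \prod_{s=1}^4G(x_{a_s},x_{a'_s};y_{a_s},y_{a'_s}),
\end{equation}
where $a_s\ne a'_s$ and every element of $[b]$ occurs.

Suppose $b\ge4$. Remove the distinctness restrictions on $x$ and on $y$ by
inclusion--exclusion. This produces boundedly many unrestricted sums, in which
some indices have been identified. Such a sum vanishes if an index occurs twice
in one factor, or only once in the whole product. Otherwise every index occurs
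in at least two factors. Applying Cauchy--Schwarz to one index at a time then
bounds the sum by the product of the four $\ell^2$ norms, which is $O(n^8v^2)$.
So \eqref{eq:pattern} is $O(n^4v^2)$.

For $b\le3$ take absolute values. For fixed $(x,y)$ we have
$\sum_{x',y'}|G|\lesssim n^2v$. If $b=2$, keep one factor and bound the others by
$2$. This gives $O(n^2v)$. If $b=3$, keep two factors that together involve all
three cards. This gives $O(n^3v^2)$. Since $n^2v\ge1$, we obtain
\eqref{eq:fourth}.
\end{proof}

\begin{proposition}\label{prop:extreme}
We have $\norm{S_t}_\infty\lesssim\varphi(t)$. Let $\sigma_*$ reverse the order of
the $d$ bits. Then $-S_t(\sigma_*)\gtrsim\varphi(t)$ if $h$ is even, and
$S_t(\sigma_*)\gtrsim\varphi(t)$ if $h=1$.
\end{proposition}
\begin{proof}
By \eqref{eq:mean}, for every $\sigma$,
\begin{equation}\label{eq:He}
 H(\sigma)=\sum_{x\ne x'}e\bigl(I(x,x'),J(\sigma x,\sigma x')\bigr)-n.
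\end{equation}
A given $x$ has at most $2^{d-\max(i,j)}$ partners with $I\ge i$ and $J\ge j$. By
\eqref{eq:support},
\[
 |H|\le n+n^2\sum_{i=0}^{h-1}2^{-\max(i,h-1-i)}\lesssim n^22^{-h/2}.
\]
With \eqref{eq:S}, this is the upper bound.

For $\sigma_*$ we have $J=I$, so the sum in \eqref{eq:He} equals
$n(n-1)\sum_I\pi(I)e(I,I)$. Let $h$ be even. The terms with $I<h$ contribute
\[
 -n(n-1)\sum_{h/2\le I<h}\pi(I)=-n^2(2^{-h/2}-2^{-h}).
\]
For $I\ge h$ we have $e(I,I)=\eta(2I-h)$. This is positive only at
$I_0=(d+h-1)/2$, if that is an integer, and it then equals $-1$ for all larger
$I$. Since $\pi(I_0)-\sum_{I>I_0}\pi(I)=1/(n-1)$, these terms contribute at most
$n$. Thus $H(\sigma_*)\le-\frac12n^22^{-h/2}$.

If $h=1$, then $e(0,0)=1$ and $\pi(0)>1/2$. Every other nonzero term has
$I\ge d/2$. Hence $H(\sigma_*)\gtrsim n^2$.
\end{proof}

\section{Faster decay for three or more cards}

For a graph $F$ on $[j]$, let $\rk F$ be $j$ minus its number of components. If
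$j$ independent fair bits are placed at the vertices, the probability that they
agree along every edge is $2^{-\rk F}$.

\begin{lemma}\label{lem:rank}
Let $F,F'$ be graphs on $[j]$ such that no two vertices are connected in both.
Then
\[
 \rk(F\cup F')\ge\kappa_j(\rk F+\rk F'),
\]
where $\kappa_j=3/4$ for $j\le4$ and $\kappa_j=1/2$ for $j\ge5$.
\end{lemma}
\begin{proof}
The constant $1/2$ is valid for all graphs. Suppose $j\le4$. Form a bipartite
graph whose vertices are the components of $F$ and of $F'$, with one edge for
each element of $[j]$ joining the two components that contain it. By hypothesis
this graph is simple. Its cycle rank is $\rk F+\rk F'-\rk(F\cup F')$. As it has
at most four edges, it is a forest or a four-cycle. In the first case the ranks
add. In the second they are $2$, $2$ and $3$.
\end{proof}

\begin{proposition}\label{prop:mid}
For every $j\ge3$ there is a constant $A_j$ such that, if $d\ge j$ and $\lambda$
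has level $j$, then
\[
 \norm{M_\lambda^{rd}}_{\op}\le n^j\bigl(A_jd^jn^{-3/2}\bigr)^r
 \qquad\text{for all }r\ge1.
\]
\end{proposition}
\begin{proof}
Let $W_j$ be the space of functions on $\Omega_j$ whose sum over any one
coordinate, with the others fixed, is zero. It is invariant under $S_n$. Its
orthogonal complement is spanned by functions of $j-1$ coordinates. By Young's
rule, $\lambda$ occurs in the functions on $\Omega_j$ but not in those on
$\Omega_{j-1}$. So it occurs in $W_j$. It suffices to bound the norm of $P^r$ on
$W_j$, where $P=n^{-j}p_{[j]}$ is the one-sweep kernel.

\emph{Cancellation.} For $x,y\in\Omega_j$ put
\[
 K(x,y)=n^{-j}\sum_{R\subseteq[j]}(-1)^{j-|R|}p_R(x,y).
\]
A term with $R\ne[j]$ does not depend on some $y_a$, so it annihilates $W_j$.
Thus $K=P$ on $W_j$, and hence $K^r=P^r$ there. If some card meets no other, the
terms cancel in pairs by Lemma~\ref{lem:route}(ii). Therefore
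\[
 |K(x,y)|\le2^{j+j^2}n^{-j}\,\mathbf 1\{\text{every card meets another}\}.
\]
Bounding the operator norm by the sum of the absolute values of the entries, we
get
\begin{equation}\label{eq:K}
 \norm{K^r}_{\op}\le n^j\,2^{(j+j^2)r}\,\Prb(\mathcal A).
\end{equation}
Here $z_0,\dots,z_r$ are independent and uniform in $(Q_d)^j$. The event
$\mathcal A$ is that each $z_s$ lies in $\Omega_j$ and that, for each
$1\le s\le r$, every card meets another on the route from $z_{s-1}$ to $z_s$.

\emph{Counting equalities.} For each sweep $s$ and card $a$, specify a partner
and a layer at which the two meet. There are at most $(jd)^{jr}$ specifications.
Fix one that can occur on $\mathcal A$.

For a bit $i\in[d]$, let $F^-_{s,i}$ be the graph of pairs specified in sweep $s$
at layers $\tau<i$. Let $F^+_{s,i}$ be the graph of those at layers $\tau>i$. By
the definition of a meeting:
\begin{itemize}[nosep]
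\item cards connected in $F^-_{s,i}$ agree in all bits $\ge i$ of $z_{s-1}$;
\item cards connected in $F^+_{s,i}$ agree in all bits $\le i$ of $z_s$.
\end{itemize}
Take $F^+_{0,i}$ and $F^-_{r+1,i}$ to be empty. Two cards connected in both
$F^+_{s,i}$ and $F^-_{s+1,i}$ would have the same position in $z_s$. So
Lemma~\ref{lem:rank} applies to these two graphs.

Bit $i$ of $z_s$ must agree along every edge of their union, and the bits for
different pairs $(s,i)$ are independent. The specification therefore has
probability at most $2^{-\Lambda}$, where
\[
 \Lambda=\sum_{s=0}^r\sum_{i=1}^d\rk(F^+_{s,i}\cup F^-_{s+1,i})
 \ge\kappa_j\sum_{s=1}^r\sum_{i=1}^d\bigl(\rk F^-_{s,i}+\rk F^+_{s,i}\bigr).
\]
In each sweep, at least $d-j$ values of $i$ are not among the specified layers.
For those values $F^-_{s,i}\cup F^+_{s,i}$ has no isolated vertex, so the two
ranks sum to at least $\lceil j/2\rceil$. Now $\kappa_j\lceil j/2\rceil\ge3/2$
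for all $j\ge3$. Hence $\Lambda\ge\frac32(d-j)r$, and
\[
 \Prb(\mathcal A)\le\bigl((jd)^j2^{3j/2}n^{-3/2}\bigr)^r.
\]
Insert this in \eqref{eq:K}.
\end{proof}

\section{Proofs of the asymptotic and spectral theorems}

Let $B$ be as in (E1), put $k=4B$, and let $d$ be large. One layer acts as the
projection onto the vectors fixed by a subgroup $(S_2)^{n/2}$. By Young's rule,
$M_\lambda=0$ if $\lambda$ has more than $n/2$ rows. Every other $\lambda$ of
level greater than $k$ has $f^\lambda\ge n^k$ by (E2). Input (E1) says that
\begin{equation}\label{eq:E1}
 \sum_{\lambda\ne(n)}f^\lambda\norm{M_\lambda^{Bd}}_{\HS}^2\le1.
\end{equation}
Consequently
\begin{equation}\label{eq:high}
 \norm{M_\lambda^{Bd}}_{\op}\le n^{-2B}
 \qquad\text{whenever $\lambda$ has level greater than $k$.}
\end{equation}

\begin{proposition}[Pointwise expansion]\label{prop:expansion}
There is an absolute constant $C_1$ such that, for large $d$ and $t\ge2Bd$,
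\[
 \norm{q_t-1-S_t}_\infty\le n^{C_1}2^{-5t/4}.
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:two}, the left side involves only levels at least three.
Put $r=\lfloor t/d\rfloor$. All the matrices $M_\lambda$ are contractions.

There are boundedly many $\lambda$ with level between $3$ and $k$, and each has
$f^\lambda\le n^k$. For these, Proposition~\ref{prop:mid} gives
\[
 \norm{q_t^\lambda}_\infty\le(f^\lambda)^2\norm{M_\lambda^{rd}}_{\op}
 \le n^{3k}n^{-5r/4}
\]
when $d$ is large. For higher levels, bound two factors $M_\lambda^{Bd}$ in
Hilbert--Schmidt norm and the rest in operator norm. By \eqref{eq:E1} and
\eqref{eq:high}, their total contribution is at most
\[
 n^{-2B(\lfloor r/B\rfloor-2)}\le n^{6B-2r}.
\]
Since $r\ge t/d-1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C\ge\max(2B,4C_1)$. For $t\ge Cd$, the error in
Proposition~\ref{prop:expansion} is at most $2^{-t}$. Both $\psi(t)$ and
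$\varphi(t)$ are at least $n^{3/2}2^{-t}$, so the error is negligible.
Proposition~\ref{prop:typical} now gives the statements about $D_{\TV}$ and
$D_2$.

Proposition~\ref{prop:extreme} gives
$D_{\sep}(t)\le D_\infty(t)\lesssim\varphi(t)$. It also gives
$D_{\sep}(t)\gtrsim\varphi(t)$ for even $h$, and
$D_\infty(t)\gtrsim\varphi(t)$ for $h=1$. If $h\ge3$ is odd, then $h(t+1)=h-1$ is
even, and
\[
 D_{\sep}(t)\ge D_{\sep}(t+1)\gtrsim\varphi(t+1)\asymp\varphi(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:times}]
Both $\psi$ and $\varphi$ decrease by a factor of at least $\sqrt2$ at every
step. Changing $\varepsilon$ by a constant factor therefore moves their crossing
times by $O(1)$. For $C'$ large, these crossing times exceed $(C+1)d$, so
Theorem~\ref{thm:main} applies. For the lower bound on $t_{\sep}$, step back once
if $h=1$.

The comparison of $t_\infty$ with $t_{\mix}$ follows from
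$\psi(t)=\sqrt h\,\varphi(t+d)$. The last assertion follows from
$D_\infty(t)\lesssim n^32^{-t}$ for $t\ge Cd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Proposition~\ref{prop:two} accounts for levels one and two. For a level $j$
between $3$ and $k$, let $r\to\infty$ in Proposition~\ref{prop:mid}. The spectral
radius of $M_\lambda$ is then at most
\[
 (A_jd^j)^{1/d}2^{-3/2}=2^{-3/2}+O(d^{-1}\log d).
\]
At higher levels it is at most $1/4$, by \eqref{eq:high}.
\end{proof}

\section{Lower bounds at two and three sweeps}

Call a card \emph{red} if its initial position has $x_d=0$. Let $Z$ be the number
of red cards whose final physical position has first bit $0$, minus the number
with first bit $1$. Under $U$ we have $Z=2Y-n/2$, where
\begin{equation}\label{eq:hyper}
 \Prb(Y=y)=\binom{n/2}y^2\Big/\binom n{n/2}.
\end{equation}
We work in the unrotated cube. The first $d-1$ layers preserve the set of red
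positions. At layer $d$ every switch holds exactly one red card. Thus the red
cards receive independent fair values of coordinate $d$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
At time $2d-2$, the first physical bit is coordinate $d-1$, which was last
changed at layer $d-1$. So $Z=0$, an event whose probability under $U$ tends to
zero.

At time $2d-1$ the first bit is coordinate $d$, and $Z$ is a sum of $n/2$
independent signs. Under $U$, the variable $Z$ is asymptotically normal with
variance $n/4$. The total-variation distance between $N(0,1)$ and $N(0,2)$ is
attained on an interval and equals $0.16606\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Put $N=n/2$. After layer $d$, the red positions in the two halves of the cube are
$A$ and its complement, for a uniformly random $A\subseteq Q_{d-1}$. The next
$d-1$ layers apply independent sweeps $X,X'$ of $Q_{d-1}$ to the halves. Layer
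$2d$ then sets coordinate $d$, which is the first physical bit at time $3d-1$.

For all red cards to receive the value $0$, each switch of that layer must hold
exactly one red card. This means $XA=X'A$. Each switch must then also take the
right setting. Hence
\[
 \mu_{3d-1}\{Z=n/2\}=2^{-2N}\sum_{A\subseteq Q_{d-1}}\Prb(XA=X'A)
 \ge2^{-n}\sum_A\binom N{|A|}^{-1}=2^{-n}(N+1).
\]
The inequality is Cauchy--Schwarz, since $XA$ and $X'A$ are independent and
identically distributed. Under $U$ the same event has probability
$\binom n{n/2}^{-1}\le2^{-n}\sqrt{2n}$. The average of $q_{3d-1}$ over the event
is therefore at least $\sqrt{n/8}$.
\end{proof}

Part (c) needs an upper bound on a similar sum of squares. Put $N=n/4$. Let $T$
be the transition matrix of one sweep of $Q_{d-2}$ on subsets, and let $T_j$ be
its block on subsets of size $j$.

\begin{lemma}\label{lem:HS}
For all $j$, $\norm{T_j}_{\HS}^2\le e^j$. For fixed $j$,
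$\norm{T_j}_{\HS}^2\le1+o(1)$ as $d\to\infty$.
\end{lemma}
\begin{proof}
We use the inclusion bound of \cite{Jiang}, which has the following direct proof.
Say that a random set $A$ has property $(*)$ if
\[
 \Prb(V\subseteq A)\le\prod_{u\in V}\Prb(u\in A)\qquad\text{for all }V.
\]
Deterministic sets have this property. A fair swap of two points preserves it, by
linearity when $V$ contains at most one of them, and by $ab\le((a+b)/2)^2$ when
$V$ contains both. After a sweep every point is occupied with probability $j/N$.
So every entry of $T_j$ is at most $(j/N)^j$. As $T_j$ is stochastic,
\[
 \norm{T_j}_{\HS}^2\le\binom Nj(j/N)^j\le e^j.
\]

Now fix $j$. For all but a fraction $O_j(d/N)$ of the pairs $(A,A')$, no two cards
meet under any bijection from $A$ to $A'$. For these pairs
$T_j(A,A')=j!\,N^{-j}$, by Lemma~\ref{lem:route}(ii). The other entries are
$O_j(N^{-j})$. Summing squares proves the second assertion.
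\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Write a position as $(\alpha,u,\gamma)$, with $\alpha\in Q_{d-2}$ and bits
$u,\gamma$. After layer $d$, let $A_u$ be the set of $\alpha$ for which
$(\alpha,u,0)$ is red. Then $A_0$ and $A_1$ are independent uniform subsets. In
the subcube $(u,1)$ the red set is the complement of $A_u$.

The next $d-2$ layers apply four independent sweeps $X_{u\gamma}$. Layer $2d-1$
then sets $u$, which is the first physical bit at time $3d-2$. A switch of that
layer contributes an independent sign to $Z$ if it holds exactly one red card,
and contributes zero otherwise. The number of switches of the first kind is
\[
 |X_{00}A_0\mathbin\triangle X_{10}A_1|+|X_{01}A_0\mathbin\triangle X_{11}A_1|.
\]
Given $A_0,A_1$, these two terms are independent and identically distributed.

Fix $\theta>0$. Put $c=\cosh\theta$ and $\zeta=\tanh(\theta/2)$, and let
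$\Gamma(A,A')=c^{|A\triangle A'|}$. Then
\[
 \E_{\mu_{3d-2}}e^{\theta Z}
 =2^{-2N}\norm{T\Gamma T^{\mathsf T}}_{\HS}^2 .
\]
Pass to the Walsh basis $\chi_V(A)=(-1)^{|V\cap A|}$. A permutation of points acts
on this basis by permuting the sets $V$. So $T$ is again block diagonal with
blocks $T_j$. The matrix $\Gamma$ becomes diagonal, with entry
$(1+c)^N(-\zeta^2)^{|V|}$. Since $(1+c)/2=\cosh^2(\theta/2)$, we obtain the exact
formula
\begin{equation}\label{eq:mgf}
 \E_{\mu_{3d-2}}e^{\theta Z}
 =\cosh^n(\theta/2)\sum_{j=0}^N\zeta^{4j}\norm{T_jT_j^{\mathsf T}}_{\HS}^2 .
\end{equation}
Choose $\theta$ so that $\zeta^2=1/3$. Then $e\zeta^4<1$, and
$\norm{T_jT_j^{\mathsf T}}_{\HS}\le\norm{T_j}_{\HS}$. By Lemma~\ref{lem:HS} and
dominated convergence, the sum in \eqref{eq:mgf} is at most
$(1-\zeta^4)^{-1}+o(1)$.

For the uniform law, let $Y_1,Y_2$ be independent binomial variables with
parameters $n/2$ and $p=(1+\zeta)/2$. By \eqref{eq:hyper} and the local central
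limit theorem,
\[
 \E_Ue^{\theta Z}
 =\frac{(2\cosh(\theta/2))^n\,\Prb(Y_1=Y_2)}{\binom n{n/2}}
 =(1+o(1))\frac{\cosh^n(\theta/2)}{\sqrt{1-\zeta^2}}.
\]
Therefore
\[
 \min q_{3d-2}\le\frac{\E_{\mu_{3d-2}}e^{\theta Z}}{\E_Ue^{\theta Z}}
 \le\frac{\sqrt{1-\zeta^2}}{1-\zeta^4}+o(1)=\frac{3\sqrt6}8+o(1).\qedhere
\]
\end{proof}

\section{Limitations and the remaining gap}

The constants $C$ and $C'$ depend on the number of sweeps in (E1) and have not
been computed. Theorem~\ref{thm:main} therefore gives no new upper bound on the
mixing time at a fixed accuracy. Theorem~\ref{thm:spectrum} is proved only for
large $d$, and all the results require $n$ to be a power of two.

The natural complement to Theorem~\ref{thm:lower} would be
\[
 D_{\TV}(2d)\to0\qquad\text{and}\qquad D_\infty(3d)\to0.
\]
We conjecture both statements, and prove neither. They would identify the two
mixing times exactly, as $2d$ and $3d$. The two-card term vanishes in the limit
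at these times by Propositions~\ref{prop:typical} and~\ref{prop:extreme}. What is
missing is control of the other levels after only two or three sweeps. The
constants in Proposition~\ref{prop:mid} grow too quickly with $j$ to supply it.

\end{document}
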